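\documentclass[11pt]{article}

\usepackage{cite}
\usepackage{amssymb,amsthm,amsmath,amsfonts}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cl}{\mathcal{C}}
\newcommand{\ve}{\varepsilon}

\title{Collisions and sticking in the discrete Cucker-Smale model with a weakly singular weight}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We describe the singularities of the discrete Cucker-Smale model with the weight $\psi(s)=s^{-\alpha}$ for $0<\alpha\leq\alpha_0$. Here $\alpha_0$ is a small absolute constant, independent of the number of particles, the dimension and the data. Every solution has finitely many collisions, and every sticking of trajectories is asymptotically self-similar. In dimensions $d\geq2$ almost every solution has no collisions and no sticking. For each initial configuration there is, up to a common drift, exactly one choice of velocities for which the whole flock sticks together. This determines all solutions of the backward problem for a completely stuck flock.
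\end{abstract}

\section{Introduction}

Alignment models describe groups of agents, such as birds, fish or mobile sensors, in which each agent steers its velocity towards the velocities of the others. A standard example is due to Cucker and Smale \cite{cs}. When the interaction is unbounded but integrable at short range, two of its trajectories may merge in finite time and then move as one. Peszek \cite{p1,p2} discovered this {\it sticking} and showed that the system nevertheless remains well posed forward in time. In this paper we determine how sticking takes place and how often.

The positions and velocities of $N$ particles in $\R^d$ obey
\begin{equation}\label{cs}
\dot x_i=v_i,\qquad \dot v_i=\sum_{k=1}^N m_k\,\psi(|x_k-x_i|)\,(v_k-v_i),\qquad m_k=\frac1N,
\end{equation}
with the communication weight
\begin{equation}\label{psi}
\psi(s)=s^{-\alpha},\qquad \alpha>0.
\end{equation}
For $\alpha\geq1$, particles that start apart never meet. This was proved for a class of initial data in \cite{ahn} and in general in \cite{ccmp}; for directed interaction graphs see \cite{jkls}. For $\alpha<1$ the particles can collide and stick. Solutions were constructed in \cite{p1}, where sticking was also analyzed for two particles. In \cite{p2} they were shown to be unique and, for $\alpha<\frac12$, to have absolutely continuous velocities. These results underlie the kinetic theory of \cite{mp}; a survey is given in \cite{survey}.

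Two questions about the singularities were left in \cite{p2}. The first is whether the times of collision can accumulate, which could only happen at a time of sticking. The second concerns the backward problem, whose uniqueness is destroyed by sticking. Both lead to a more basic question: is sticking an exceptional event, or does it occur for a set of data of positive measure?

On the line such questions can be settled, because the quantities
\begin{equation}\label{nat}
v_i+\frac1{1-\alpha}\sum_{k}m_k\frac{x_i-x_k}{|x_i-x_k|^\alpha}
\end{equation}
are conserved and (\ref{cs}) reduces to a first order system; see \cite{hkpz,zz,cz,byeon}. The same reduction works in every dimension if $\psi$ is replaced by a suitable matrix \cite{pp}. For (\ref{cs}) itself with $d\geq2$ the quantities (\ref{nat}) are not conserved, and to our knowledge the questions above have remained open. Dissipative particle systems can behave badly in this respect. The flow of (\ref{cs}) contracts volume at an unbounded rate, and inelastic hard spheres undergo infinitely many collisions in finite time for open sets of data \cite{zk}.

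\subsection{Main goal: the structure of sticking}

We answer all three questions for $\alpha\leq\alpha_0$, with any number of particles, in any dimension and for data of any size. The picture resembles the classical theory of the $N$-body problem, where collapsing bodies approach central configurations \cite{wintner} and collisions are improbable \cite{saari}.

Everything follows from one estimate, Proposition \ref{cone}. Shortly before a group of particles sticks together, each pair in it satisfies
\[
v_i-v_j\approx-a\,(x_i-x_j),
\]
where $a$ is the friction felt by the pair at the scale of its own separation. The reason is that over a few relaxation times $1/a$ the vector $(x_i-x_j)+(v_i-v_j)/a$ is almost constant. If it is not small, then the pair comes to rest at a positive distance. One must then exclude that the other particles close this gap later. They may be present at all scales, and the pair may wait arbitrarily many relaxation times for them. We deal with this by choosing an offending pair that is extremal for a weight involving its size, its friction and the number of its neighbors. Close encounters are controlled by the interpolation inequality from \cite{kp,p2}.

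The constant $\alpha_0$ given by the proof is very small, and we have not tried to optimize it. We do not know whether the results hold for all $\alpha<1$.

\section{Preliminaries and notation}

The main estimate is proved in Sections \ref{scone} and \ref{slem}. Its consequences for a single solution are derived in Section \ref{sself}. Section \ref{snull} treats typical data and Section \ref{sback} the backward problem.

Throughout, $0<\alpha\leq\frac18$. We write
\[
x_{ij}=x_i-x_j,\qquad v_{ij}=v_i-v_j,\qquad r_{ij}=|x_{ij}|,\qquad \psi_{ij}=r_{ij}^{-\alpha}.
\]
The letters $C,c$ denote positive constants that may change from line to line. A constant is {\it absolute} if it does not depend on $\alpha$, $N$, $d$, the masses or the solution.

\begin{defi}\label{sol}
A solution of (\ref{cs}) is a function $x\in W^{2,1}_{loc}([0,\infty);\R^{Nd})$ that satisfies (\ref{cs}) a.e., where the $k$-th summand is zero whenever $x_k=x_i$. Particles $i\neq j$ {\it collide} at the time $t$ if $x_{ij}(t)=0$ and $v_{ij}(t)\neq0$. They are {\it stuck} at $t$ if $x_{ij}(t)=v_{ij}(t)=0$, and the first such $t$ is a {\it time of sticking}.
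\end{defi}

Note that $v_{ij}=0$ a.e. on the set $\{r_{ij}=0\}$. We always omit this set from integrals containing negative powers of $r_{ij}$.

A {\it cluster at a time $T<\infty$} is an equivalence class of the relation $x_{ij}(T)=v_{ij}(T)=0$. A {\it cluster at $T=\infty$} is an equivalence class of the relation $\lim_{t\to\infty}x_{ij}(t)=0$. For a set of particles $\cl$ we put $M=\sum_{k\in\cl}m_k$ and write the equations of its members as
\begin{equation}\label{sub}
\dot v_i=\sum_{k\in\cl}m_k\psi_{ik}v_{ki}+f_i,\qquad f_i=\sum_{k\notin\cl}m_k\psi_{ik}v_{ki}.
\end{equation}
Forces acting on two particles are compared by means of the identity
\begin{equation}\label{id}
\psi_{ik}v_{ki}-\psi_{jk}v_{kj}=-\psi_{ik}v_{ij}+(\psi_{ik}-\psi_{jk})v_{kj}.
\end{equation}
If $\cl$ is a cluster at $T<\infty$, then $r_{ik}\geq c|t-T|$ near $T$ for $i\in\cl$, $k\notin\cl$. Hence (\ref{id}) gives, for $t$ near $T$ and $i,j\in\cl$,
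\begin{equation}\label{ext}
|f_i-f_j|\leq C\big(|t-T|^{-\alpha}|v_{ij}|+|t-T|^{-1-\alpha}r_{ij}\big).
\end{equation}

We need the usual maximum principle for the diameter of the velocities.

\begin{lem}\label{max}
Let $G$ be a set of particles and $u=\max_{k,l\in G}|v_{kl}|$. At a.e. time with $u>0$ we have $\dot u=e\cdot\dot v_{kl}$, where $(k,l)$ is a maximizing pair and $e=v_{kl}/u$. If $R>0$ bounds all distances within $G$, then the interactions with members of $G$ contribute at most $-R^{-\alpha}u\sum_{n\in G}m_n$ to this expression.
\end{lem}

\begin{proof}
The first claim holds because $u$ is the maximum of finitely many absolutely continuous functions. For $n\in G$ we have $e\cdot v_l\leq e\cdot v_n\leq e\cdot v_k$. Therefore
$e\cdot(\psi_{kn}v_{nk}-\psi_{ln}v_{nl})\leq R^{-\alpha}e\cdot(v_{nk}-v_{nl})=-R^{-\alpha}u$.
\end{proof}

\begin{prop}[Summary]\label{sum}
The following statements hold.
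\begin{enumerate}
\item For all initial data, (\ref{cs}) has exactly one solution.
\item The mean velocity is constant and $|v_{ij}(t)|\leq Ce^{-ct}$, with $C,c$ uniform on bounded sets of data. In particular the limits $x_{ij}(\infty)$ exist.
\item Particles that are stuck at some time remain stuck.
\item The solution, in the topology of $C^1$ on bounded intervals, and the limits $x_{ij}(\infty)$ depend continuously on the data.
\end{enumerate}
\end{prop}

\begin{proof}
Point 1 is the main theorem of \cite{p2}, valid for $\alpha<\frac12$.

For point 2 we argue as in \cite{haliu}. The mean velocity is conserved by symmetry. Let $R$ and $u$ be the diameters of all positions and of all velocities. Then $\dot R\leq u$, and $\dot u\leq-(1+R)^{-\alpha}u$ by Lemma \ref{max}. So $u+(1+R)^{1-\alpha}/(1-\alpha)$ does not increase. Hence $R$ is bounded and $u$ decays exponentially.

For point 3, let $u$ be the diameter of the velocities in a cluster at $T$, and let $U=\sup_{[T,T+h]}u$. In this cluster $r_{ij}(t)\leq(t-T)U$. By Lemma \ref{max} and (\ref{ext}), $U\leq Ch^{1-\alpha}U$, so $U=0$ for small $h$. The set of times at which a pair is stuck is closed, so it is a half-line.

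For point 4, take a convergent sequence of data and a bounded time interval. Let $W=\max_{i,j}\int|\dot v_{ij}|\,dt$. By Lemma \ref{kp} with $\theta=\frac12$,
\[
\int|v_{ij}|^2r_{ij}^{-1/2}dt\leq C(1+W).
\]
Since $\psi_{ij}\leq Cr_{ij}^{-1/4}$, the equation gives $W\leq C(1+W)^{1/2}$. Thus $|v_{ij}|r_{ij}^{-1/4}$ and $\psi_{ij}v_{ij}$ are bounded in $L^2$, and a subsequence of the solutions converges in $C^1$.

The forces $\psi_{ij}v_{ij}$ converge pointwise where the limit of $r_{ij}$ is positive. On the remaining set $v_{ij}\to0$ a.e., so the forces tend to zero in $L^1$, by H\"older's inequality applied to
\[
\psi_{ij}|v_{ij}|=\big(|v_{ij}|r_{ij}^{-1/4}\big)^{4\alpha}|v_{ij}|^{1-4\alpha}.
\]
The limit is therefore a solution, and points 1 and 2 complete the proof.
\end{proof}

\section{Main result}

There is an absolute constant $\alpha_0>0$ such that the next four theorems hold for all $\alpha\in(0,\alpha_0]$, $N\geq2$ and $d\geq1$. The first one shows that collisions do not accumulate.

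\begin{theo}\label{t1}
Every solution of (\ref{cs}) has only finitely many times of collision in $[0,\infty)$. It is real analytic away from the times of collision and sticking. If $x_i(t)-x_j(t)\to0$ as $t\to\infty$, then the particles $i$ and $j$ stick together in finite time.
\end{theo}

The second theorem describes the motion just before sticking. In it, particles that are stuck before the time $T$ count as one particle, whose mass is the sum of their masses.

\begin{theo}\label{t2}
Let $\cl$ be a cluster of at least two particles at a time $T\in(0,\infty)$, with center of mass $\bar x$ and mean velocity $\bar v$. There are distinct points $y_i^*\in\R^d$, $i\in\cl$, satisfying
\begin{equation}\label{central}
\sum_{k\in\cl\setminus\{i\}}m_k\frac{y_i^*-y_k^*}{|y_i^*-y_k^*|^\alpha}=(1-\alpha)y_i^*,
\end{equation}
such that, as $t\nearrow T$,
\begin{align*}
x_i-\bar x&=\big(\alpha(T-t)\big)^{\frac1\alpha}\big(y_i^*+o(1)\big),\\
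v_i-\bar v&=-\big(\alpha(T-t)\big)^{\frac1\alpha-1}\big(y_i^*+o(1)\big).
\end{align*}
\end{theo}

The third theorem says that these singularities are improbable.

\begin{theo}\label{t3}
Let $d\geq2$. For Lebesgue almost all initial data in $\R^{2Nd}$, the positions of the particles are distinct for all $t\geq0$. Consequently, for each $t$, the solution map at the time $t$ is an analytic diffeomorphism of an open set of full measure onto its image.
\end{theo}

The last theorem concerns the backward problem. Let $X=\{z\in\R^{Nd}:\sum_iz_i=0\}$.

\begin{theo}\label{t4}
For every $x_0\in X$ there is exactly one $v_0=\mathcal V(x_0)\in X$ for which all $N$ particles eventually stick together. The map $\mathcal V$ is continuous and positively homogeneous of degree $1-\alpha$. If $R$ is the diameter of $x_0$, then the time $\mathcal T(x_0)$ at which the flock becomes a single point satisfies
\[
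\frac{10}{11}\,\frac{R^\alpha}{\alpha}\leq\mathcal T(x_0)\leq\frac{10}{9}\,\frac{R^\alpha}{\alpha}.
\]
\end{theo}

Thus the solutions on $[-t_0,0]$ with $x(0)=v(0)=0$ are in one-to-one correspondence with their positions $x(-t_0)$. These positions fill the set $\{\mathcal T\leq t_0\}$, a bounded neighborhood of the origin in the $d(N-1)$-dimensional space $X$.

\subsection{Rigidity of sticking}\label{scone}

In this section $\cl$ is a finite set of particles, with arbitrary positive masses, which satisfies the first equation in (\ref{sub}) with some forces $f_i$. Sums run over $\cl$. The friction felt by the particle $i$ at the scale $\rho>0$ is
\begin{equation}\label{a}
a_i(\rho,t)=\sum_{k}m_k\max\{\rho,r_{ik}(t)\}^{-\alpha},
\end{equation}
where the term $k=i$ is included. As a function of $\rho$, it is nonincreasing, while $\rho^\alpha a_i(\rho,t)$ is nondecreasing and at most $M$.

\begin{defi}\label{shr}
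The set $\cl$ is {\it shrinking} on $[t_*,T)$, $T\leq\infty$, if there are a bounded function $\ell>0$, with $\ell(t)\to0$ as $t\to T$, and a function $\gamma\geq0$, such that the following holds with $A=M\ell^{-\alpha}$. For all $i,j\in\cl$,
\[
r_{ij}\leq\ell,\qquad|v_{ij}|\leq A\ell,\qquad|f_i-f_j|\leq\alpha A|v_{ij}|+\gamma r_{ij},
\]
and moreover $\gamma\leq\alpha A^2$ and $\int_{t_*}^T\gamma A^{-1}dt\leq\alpha$.
\end{defi}

From now on $\beta=\frac1{10}$.

\begin{prop}\label{cone}
Let $\alpha$ be smaller than an absolute constant and let $\cl$ be shrinking on $[t_*,T)$. Then, for all $t\in[t_*,T)$ and $i,j\in\cl$, either $x_{ij}=v_{ij}=0$, or $r_{ij}>0$ and
\begin{equation}\label{main}
\big|v_{ij}+a_i(r_{ij},t)\,x_{ij}\big|\leq\beta\,a_i(r_{ij},t)\,r_{ij}.
\end{equation}
\end{prop}

Two lemmas accompany this proposition; both are proved in Section \ref{slem}. The first shows that it applies to every cluster.

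\begin{lem}\label{lem1}
A cluster at a time $T\in(0,\infty]$ is shrinking on $[t_*,T)$ for some $t_*<T$. If all $N$ particles form one cluster at $T=\infty$, then one can take $t_*=0$.
\end{lem}

The second says that on bounded time intervals relative velocities relax almost linearly. For a fixed $i\in\cl$ we write
\begin{equation}\label{rel}
y_k=x_{ki},\qquad w_k=v_{ki},\qquad r_k=|y_k|,\qquad s_k=\max\{4,r_k\},\qquad a=a_i.
\end{equation}

\begin{lem}\label{lem2}
Let $0<t_1\leq L$. Suppose that on $[0,t_1]$, for every $k\in\cl$, the function $s_k$ is nonincreasing and
\[
a(4,t)\leq2,\qquad|w_k|\leq4s_k,\qquad|f_k-f_i|\leq32\alpha s_k.
\]
Then
\[
\dot w_k=-a(s_k,t)w_k+E_k,\qquad\int_0^{t_1}|E_k|\,dt\leq C_L\,\alpha\,s_k(0),
\]
where $C_L$ depends only on $L$.
\end{lem}

\begin{proof}[Proof of Proposition \ref{cone}]
We fix absolute constants $K,\Gamma,L,p$ such that
\begin{equation}\label{const}
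K=\frac{64}\beta,\qquad\Gamma=\frac{16}\beta,\qquad4Ke^{-L/4}\leq\frac\beta{1000},\qquad\frac{32}p\log\frac{16}\beta\leq\frac\beta{100}.
\end{equation}
We take $\alpha$ small in terms of these constants; in particular $\alpha p\leq\frac12$ and $\alpha L\leq\frac14$.

A {\it defect} is a quadruple $(t,i,j,\rho)$ with $t\in[t_*,T)$, $\rho>0$, $\rho\geq r_{ij}(t)$ and
\[
\big|v_{ij}(t)+a_i(\rho,t)x_{ij}(t)\big|>\beta\rho\,a_i(\rho,t).
\]
It suffices to show that there are no defects. Indeed, we then obtain (\ref{main}) by taking $\rho=r_{ij}$, and if $r_{ij}=0$ we obtain $v_{ij}=0$ by letting $\rho\to0$.

Let $n_i(R,t)$ be the number of $k\in\cl$ with $r_{ik}(t)\leq R$. The {\it weight} of a defect is
\[
\Theta(t,i,\rho)=\rho\;a_i(\rho,t)^p\;\Gamma^{\,n_i(K\rho,t)}.
\]
If a defect has $\rho\geq\ell(t)$, then $a_i(\rho,t)=M\rho^{-\alpha}$ and $\beta\rho^{1-\alpha}<2\ell^{1-\alpha}$. So the radii of defects are bounded. Since $\Theta\leq M^p\rho^{1-\alpha p}\Gamma^{|\cl|}$, their weights are bounded as well.

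Suppose that defects exist, and choose one, $(t_0,i,j,\rho_0)$, whose weight exceeds half of the supremum. Let $a_0=a_i(\rho_0,t_0)$. We shift $t_0$ to $0$, divide lengths by $\rho_0$, multiply times by $a_0$ and multiply masses by $\rho_0^{-\alpha}/a_0$. This preserves the form of the equation, Definition \ref{shr} and the notion of a defect, and it multiplies all weights by the same number. In the notation (\ref{rel}) we may thus assume that
\[
a(1,0)=1,\qquad r_j(0)\leq1,\qquad|y_j(0)+w_j(0)|>\beta.
\]
Let $G=\{k:r_k(0)\leq K\}$. By our choice,
\begin{equation}\label{extr}
\text{every defect has weight less than }2\,\Gamma^{|G|}.
\end{equation}

\begin{description}
\item[Step 1. Larger scales contract.]
Suppose that at some time $t\geq0$
\begin{equation}\label{boot}
r_k(t)\leq4\max\{1,r_k(0)\}\qquad\text{for all }k.
\end{equation}
For $\rho\geq4$ we then have $a(\rho,t)\geq\rho^{-\alpha}$ and $n_i(K\rho,t)\geq|G|$. Hence $\Theta(t,i,\rho)\geq\rho^{1/2}\Gamma^{|G|}\geq2\Gamma^{|G|}$. By (\ref{extr}), $(t,i,k,s_k)$ is not a defect, that is,
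\begin{equation}\label{outer}
|w_k+a(s_k,t)y_k|\leq\beta\,a(s_k,t)s_k\qquad\text{for all }k.
\end{equation}
In particular
\begin{equation}\label{infall}
\dot r_k\leq-(1-\beta)\,a(r_k,t)\,r_k\qquad\text{whenever }r_k\geq4.
\end{equation}
The inequalities (\ref{boot}) are strict at $t=0$. By (\ref{infall}) there is no first time at which one of them becomes an equality. So (\ref{outer}) and (\ref{infall}) hold on all of $[0,T)$, each $s_k$ is nonincreasing, and $s_j\equiv4$.

Put $b(t)=a(4,t)=\sum_km_ks_k^{-\alpha}$. By (\ref{outer}), $|w_k|\leq2bs_k$. Therefore $0\leq\dot b\leq2\alpha b^2$, while $4^{-\alpha}\leq b(0)\leq1$. It follows that
\begin{equation}\label{b}
b\geq4^{-\alpha}\ \text{ on }[0,T),\qquad b\leq2\ \text{ and }\ |b-1|\leq C_L\alpha\ \text{ for }t\leq L.
\end{equation}
Finally, $b\geq M\max\{4,\ell\}^{-\alpha}$. For small $\alpha$ this gives
\begin{equation}\label{Ab}
A\leq2b\qquad\text{whenever }\ell\geq10^{-4}.
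\end{equation}

\item[Step 2. The pair comes to rest.]
Let $t_1\leq L$, $t_1<T$, be such that $|y_j+w_j|\geq\beta/2$ on $[0,t_1]$. On this interval $\ell\geq10^{-4}$. Indeed, if $\ell<1$, then $b=4^{-\alpha}M$, so $M\leq4$ and
\[
\beta/2\leq\ell+M\ell^{1-\alpha}\leq5\ell^{1/2}.
\]
By (\ref{b}) and (\ref{Ab}) we get $A\leq4$, and the assumptions of Lemma \ref{lem2} hold. Since
\[
\frac d{dt}(y_j+w_j)=(1-b)w_j+E_j,
\]
the vector $y_j+w_j$ changes on $[0,t_1]$ by at most $C_L\alpha\leq\beta/100$. By continuity, this holds on $[0,L]\cap[0,T)$. As $y_j+w_j\to0$ for $t\to T$, we conclude that $T>L$.

For $k\in G$ we have $s_k\leq K$, and so $a(s_k,t)\geq K^{-\alpha}\geq\frac12$. From (\ref{infall}) and Lemma \ref{lem2},
\[
s_k(L)\leq\max\{4,Ke^{-L/4}\}=4,\qquad|w_k(L)|\leq4Ke^{-L/2}+C_L\alpha K.
\]
Let $u=\max_{k,l\in G}|v_{kl}|$. By (\ref{const}) we have shown, for small $\alpha$, that
\begin{equation}\label{rest}
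u(L)\leq\frac\beta{200},\qquad r_j(L)\geq\frac\beta2,\qquad r_k(t)\leq4\ \text{ for }k\in G,\ t\geq L.
\end{equation}

\item[Step 3. A pair at rest is isolated.]
We say that the pair $(i,j)$ is {\it stalled} at a time $t\geq L$ if
\[
r_j\geq\beta/4\qquad\text{and}\qquad|w_j|\leq b\,r_j/2.
\]
At $t=L$ both inequalities hold strictly. If the pair is stalled at $t$, then $a(r_j,t)\geq b$, because $r_j\leq4$, and so $(t,i,j,r_j)$ is a defect. Since $Kr_j\geq16$, (\ref{extr}) gives
\[
b^p\,\Gamma^{\,n_i(16,t)-|G|}<8/\beta.
\]
Here $b^p\geq\frac12$ by (\ref{b}), and $n_i(16,t)\geq|G|$ by (\ref{rest}). In view of $\Gamma=16/\beta$, at every time at which the pair is stalled we have
\begin{equation}\label{iso}
r_n>16\ \text{ for all }n\notin G,\qquad\log\frac{b(t)}{b(L)}\leq\frac1p\log\frac{16}\beta.
\end{equation}
Also $\ell\geq r_j\geq\beta/4$, so that $A\leq2b$.

\item[Step 4. The pair stays at rest.]
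Suppose that the pair is stalled on $[L,t]$. On this interval
\[
b=4^{-\alpha}\sum_{n\in G}m_n+\sum_{n\notin G}m_nr_n^{-\alpha},\qquad\dot b=\alpha\sum_{n\notin G}m_nr_n^{-1-\alpha}|\dot r_n|.
\]
We apply Lemma \ref{max} to $G$ with $R=8$, and let $(k,l)$ be the maximizing pair. For $n\notin G$ the distances $r_{kn},r_{ln}$ lie between $\frac34r_n$ and $\frac54r_n$. Hence
\[
\psi_{kn}\geq2^{-\alpha}r_n^{-\alpha},\qquad|\psi_{kn}-\psi_{ln}|\leq16\alpha r_n^{-1-\alpha}.
\]
By (\ref{outer}) and (\ref{infall}), $|v_{nl}|\leq|w_n|+u\leq2|\dot r_n|+u$. Using (\ref{id}) we obtain
\[
\dot u\leq-2^{-\alpha}bu+\alpha bu+32\,\dot b+\alpha Au+8\gamma\leq-\tfrac12bu+32\,\dot b+8\gamma.
\]
We divide by the nondecreasing function $b$ and integrate. By (\ref{rest}), (\ref{iso}) and (\ref{const}),
\[
\frac{u(t)}{b(t)}+\frac12\int_L^tu\leq2u(L)+32\log\frac{b(t)}{b(L)}+16\int_L^t\frac\gamma A\leq\frac\beta{50}+16\alpha\leq\frac\beta{20}.
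\]
Consequently $r_j(t)\geq\frac25\beta$ and $|w_j(t)|\leq b(t)r_j(t)/8$. These bounds improve strictly on the definition of a stalled pair, so the pair is stalled on all of $[L,T)$. This contradicts $r_j\leq\ell\to0$.\qedhere
\end{description}
\end{proof}

For later use we note that (\ref{main}) implies
\begin{equation}\label{rate}
(1-\beta)\,a_i(r_{ij},t)\leq-\frac{\dot r_{ij}}{r_{ij}}\leq\frac{|v_{ij}|}{r_{ij}}\leq(1+\beta)\,a_i(r_{ij},t).
\end{equation}
Since $m_i+m_j\leq r_{ij}^\alpha a_i(r_{ij},t)\leq M$, as long as $r_{ij}>0$ we also have
\begin{equation}\label{rate2}
(1-\beta)\alpha(m_i+m_j)\leq-\frac d{dt}r_{ij}^\alpha\leq(1+\beta)\alpha M,\qquad|v_{ij}|\leq2Mr_{ij}^{1-\alpha}.
\end{equation}

\subsection{Proofs of Lemmas \ref{lem1} and \ref{lem2}}\label{slem}

\begin{proof}[Proof of Lemma \ref{lem1}]
Let $T<\infty$, $\tau=T-t$ and $W=\max_{i,j\in\cl}\int_t^T|\dot v_{ij}|$. For $t'\in[t,T]$ we have $|v_{ij}(t')|\leq W$ and $r_{ij}(t')\leq(T-t')W$. The Cauchy-Schwarz inequality and Lemma \ref{kp} with $\theta=2\alpha$ give
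\[
\int_t^T\psi_{ij}|v_{ij}|\leq\tau^{1/2}\Big(\frac3{1-2\alpha}(\tau W)^{1-2\alpha}W\Big)^{1/2}\leq2\tau^{1-\alpha}W^{1-\alpha}.
\]
By (\ref{sub}) and (\ref{ext}), $W\leq4M\tau^{1-\alpha}W^{1-\alpha}+C\tau^{1-\alpha}W$. For small $\tau$ it follows that
\[
|v_{ij}|\leq C\tau^{\frac1\alpha-1},\qquad r_{ij}\leq C\tau^{\frac1\alpha}.
\]
We take $\ell=(B\tau)^{1/\alpha}$ with $B$ large, so that $A=M/(B\tau)$, and $\gamma=C\tau^{-1-\alpha}$. By (\ref{ext}), all conditions of Definition \ref{shr} hold for $t_*$ close to $T$.

Let $T=\infty$. By Proposition \ref{sum}.2, $r_{ij}+|v_{ij}|\leq Ce^{-ct}$ within the cluster. For large $t$ the other particles stay at a positive distance from it, so $|f_i-f_j|\leq C(|v_{ij}|+r_{ij})$. We take $\ell=Be^{-ct}$ with $B$ large, and $\gamma=C$. Then $A$ grows exponentially, and all conditions hold for large $t_*$. If there are no other particles, then $f_i=0$, and we can take $\gamma=0$ and $t_*=0$.
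\end{proof}

\begin{proof}[Proof of Lemma \ref{lem2}]
In this proof $C$ is absolute. Fix $k$ and put $\mu_n=\max\{s_k,r_n\}$, so that $a(s_k,t)=\sum_nm_n\mu_n^{-\alpha}$. By (\ref{sub}),
\[
E_k=f_k-f_i+\sum_nm_n\Big[(\psi_{kn}-\mu_n^{-\alpha})(w_n-w_k)-(\psi_{in}-\mu_n^{-\alpha})w_n\Big].
\]
If $r_n\geq2s_k$, then $\psi_{in}=\mu_n^{-\alpha}$ and
\[
|\psi_{kn}-\mu_n^{-\alpha}|\leq4\alpha r_n^{-1-\alpha}s_k,\qquad|w_n-w_k|\leq6r_n.
\]
These terms add up to at most $C\alpha s_k$.

If $r_n<2s_k$, then $r_n,r_{kn}\leq3s_k$ and $s_k\leq\mu_n\leq2s_k$. We use the elementary inequality
\begin{equation}\label{elem}
|r^{-\alpha}-\mu^{-\alpha}|\leq C_Q\,\alpha\,\mu^{-\alpha}(\mu/r)^{1/4}\qquad\text{for }0<r\leq Q\mu,
\end{equation}
which holds for $\alpha\leq\frac18$ with $C_Q$ depending only on $Q$. It yields
\begin{equation}\label{E}
|E_k|\leq C\alpha s_k+C\alpha s_k^{\frac14-\alpha}\sum_{n:\,r_n<2s_k}m_n\Big(\frac{|w_n-w_k|}{r_{kn}^{1/4}}+\frac{|w_n|}{r_n^{1/4}}\Big).
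\end{equation}

Let $\bar s_n=s_n(0)$. Since $|\dot s_n|\leq4s_n$, we have $e^{-4L}\bar s_n\leq s_n\leq\bar s_n$. So any index $n$ that appears in (\ref{E}) at some time satisfies $\bar s_n\leq2e^{4L}\bar s_k$. The total mass of these indices is at most
\[
(2e^{4L}\bar s_k)^\alpha\,a(4,0)\leq C_L\bar s_k^{\,\alpha}.
\]
Define the finite number
\[
Y=\max_n\ \frac1{\bar s_n}\int_0^{t_1}|\dot w_n|\,dt.
\]
For such an index $n$, let $\varphi$ be $y_n-y_k$ or $y_n$. Then $|\varphi|+|\dot\varphi|\leq C_L\bar s_k$ and $\int|\ddot\varphi|\leq C_L\bar s_kY$. Lemma \ref{kp} with $\theta=\frac12$ and the Cauchy-Schwarz inequality give
\[
\int_0^{t_1}|\dot\varphi|\,|\varphi|^{-1/4}dt\leq C_L\,\bar s_k^{\,3/4}(1+Y)^{1/2}.
\]
Inserting this in (\ref{E}), we get
\[
\int_0^{t_1}|E_k|\,dt\leq C_L\,\alpha\,\bar s_k(1+Y)^{1/2}.
\]
As $|\dot w_k|\leq8\bar s_k+|E_k|$ and $k$ is arbitrary, $Y\leq C_L(1+Y)^{1/2}$. Hence $Y\leq C_L$, and the lemma follows.
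\end{proof}

\subsection{Finiteness of collisions and self-similarity}\label{sself}

\begin{proof}[Proof of Theorem \ref{t1}]
Suppose that the collisions of a pair $(i,j)$ accumulate at $T\in[0,\infty]$. If $T<\infty$, then $x_{ij}(T)=0$. Also $v_{ij}(T)=0$, since otherwise $T$ would be an isolated zero of $x_{ij}$. By Proposition \ref{sum}.3 all these collisions precede $T$. If $T=\infty$, then $x_{ij}(\infty)=0$. In both cases $i$ and $j$ belong to one cluster at $T$. By Lemma \ref{lem1} and Proposition \ref{cone} they do not collide in some interval $[t_*,T)$, a contradiction.

There are at most $N-1$ times of sticking. Between consecutive times of collision or sticking we merge the stuck particles and obtain an ODE with analytic right-hand side. The last claim follows from the first inequality in (\ref{rate2}), applied to a cluster at $T=\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}]
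After the stuck particles are merged, the positions in $\cl$ are distinct on some interval $[t_*,T)$ on which (\ref{main}) holds. Let $\tau=T-t$ and $\ve=1-\alpha$.

\begin{description}
\item[Step 1. A bound on the friction.]
Put $\sigma_i=\sum_{k\in\cl\setminus\{i\}}m_k\psi_{ik}$. In the sums below $k,l\in\cl\setminus\{i\}$. By (\ref{rate}),
\[
\dot\sigma_i\geq\alpha(1-\beta)\sum_km_k\psi_{ik}\sum_{l:\,r_{il}\geq r_{ik}}m_l\psi_{il}\geq\tfrac12\alpha(1-\beta)\sigma_i^2.
\]
Since $\sigma_i$ is finite before $T$, it follows that
\begin{equation}\label{sig}
\alpha\tau\sigma_i\leq\frac2{1-\beta}\leq\frac52.
\end{equation}

\item[Step 2. Rescaling.]
We use blow-up variables in the spirit of \cite{mcg}:
\[
e^{-s}=(\alpha\tau)^{1/\alpha},\qquad x_i-\bar x=e^{-s}y_i,\qquad v_i-\bar v=e^{-\ve s}w_i.
\]
By (\ref{rate2}), $w$ is bounded and $y$ stays in a compact set of configurations with distinct points. We equip configurations with the product $\langle z,z'\rangle=\sum m_iz_i\cdot z_i'$ and its norm $\|\cdot\|$. Define
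\[
(\Lambda z)_i=\sum_{k\neq i}m_k|y_{ik}|^{-\alpha}z_{ik},\qquad(\Lambda^\perp z)_i=\sum_{k\neq i}m_k|y_{ik}|^{-\alpha}P_{ik}z_{ik},
\]
where $z_{ik}=z_i-z_k$ and $P_{ik}$ is the orthogonal projection onto $y_{ik}^\perp$. These operators are symmetric, and by (\ref{sig})
\[
0\leq\Lambda^\perp\leq\Lambda\leq5.
\]
With primes denoting $d/ds$, the equations become
\[
y'=w+y,\qquad w'=\ve w-\Lambda w+h.
\]
By (\ref{ext}) and (\ref{rate2}), $\|h\|\leq C\tau^{1-\alpha}$. So $\|h\|\leq\zeta:=Ce^{-\alpha\ve s}$.

Next we introduce
\[
\omega=w+\frac{\Lambda y}{\ve},\qquad\Phi(y)=\frac\ve2\|y\|^2-\sum_{i<k}m_im_k\frac{|y_{ik}|^{2-\alpha}}{2-\alpha},
\]
and $g=\nabla\Phi(y)=\ve y-\Lambda y$. The vector $\omega$ is the rescaled form of (\ref{nat}). Since $(\Lambda y)'=(\ve\Lambda+\alpha\Lambda^\perp)y'$, we find
\begin{equation}\label{sys}
y'=\omega+\frac g\ve,\qquad\omega'=\ve\omega+\frac\alpha\ve\Lambda^\perp y'+h.
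\end{equation}

\item[Step 3. Convergence.]
Let $Z=(y,\omega,\zeta)$ and $\mathcal E(Z)=\Phi(y)+\|\omega\|^2-\zeta^2/(\alpha\ve)$. For $\alpha\leq\frac1{100}$, (\ref{sys}) gives
\begin{align*}
\mathcal E'&\geq\|g\|^2+2\ve\|\omega\|^2-\Big(1+\frac{10\alpha}{\ve^2}\Big)\|g\|\,\|\omega\|-2\|\omega\|\zeta+2\zeta^2\\
&\geq\tfrac25\big(\|g\|^2+\|\omega\|^2+\zeta^2\big).
\end{align*}
Both $|\nabla\mathcal E|$ and $|Z'|$ are at most $C(\|g\|+\|\omega\|+\zeta)$. Hence $\mathcal E'\geq c|\nabla\mathcal E|\,|Z'|$.

We conclude by the argument of \L ojasiewicz \cite{loj}. Let $Z^*$ be a limit point of $Z(s)$. Then $\mathcal E(Z(s))$ increases to $\mathcal E^*=\mathcal E(Z^*)$. Since $\mathcal E$ is analytic near $Z^*$, there is $\vartheta\in(0,1)$ with $|\mathcal E^*-\mathcal E|^{1-\vartheta}\leq C|\nabla\mathcal E|$ in a neighborhood of $Z^*$. While $Z(s)$ is in this neighborhood,
\[
-\big((\mathcal E^*-\mathcal E)^\vartheta\big)'\geq c|Z'|.
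\]
So once $Z(s)$ is close enough to $Z^*$, it stays in the neighborhood and its remaining length is finite. Thus $Z(s)\to Z^*$.

As $\|g\|^2+\|\omega\|^2$ is integrable, $g\to0$ and $\omega\to0$. The limit $y^*$ of $y$ therefore satisfies (\ref{central}), and $w=\omega-\Lambda y/\ve\to-y^*$.\qedhere
\end{description}
\end{proof}

\subsection{Improbability of collisions and sticking}\label{snull}

As in \cite{saari}, we estimate the volume of the states that are close to a singularity. Our flow is not volume preserving, so we must compare this volume with the contraction of the flow. The comparison comes from (\ref{rate}).

\begin{proof}[Proof of Theorem \ref{t3}]
For data $z$ with distinct positions, let $T(z)$ be the first time at which two positions coincide. On the open set $\{T>t\}$ the solution map $\mathcal S_t$ is an analytic diffeomorphism onto its image. By Liouville's formula its Jacobian is
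\begin{equation}\label{jac}
J_t=\exp\Big(-d\int_0^t\sigma\Big),\qquad\sigma=\sum_{i\neq k}m_k\psi_{ik}.
\end{equation}
We have to show that $\{T<\infty\}$ is a null set. Recall that $r_{ik}\geq c(T-t)$ if $i$ and $k$ lie in different clusters at $T=T(z)$. For such pairs $\psi_{ik}$ is integrable on $[0,T]$.

\begin{description}
\item[Case 1: all clusters at $T(z)$ are single particles.]
Then $z$ belongs to one of the Borel sets
\[
Z_n=\Big\{|z|\leq n,\ T(z)\leq n,\ \int_0^{T(z)}\sigma\leq n\Big\},\qquad n\in\mathbb N.
\]
Let $h\in(0,1)$ and $l\in\{0,1,\dots\}$. The map $\mathcal S_{lh}$ sends $Z_n\cap\{lh<T\leq(l+1)h\}$ into a fixed bounded set, and in the image $\min_{i\neq k}r_{ik}\leq Ch$. So the image has measure at most $Ch^d$, while $J_{lh}\geq e^{-dn}$. Summing over $l\leq n/h$ gives $|Z_n|\leq Ch^{d-1}$. As $d\geq2$ and $h$ is arbitrary, $|Z_n|=0$.

\item[Case 2: some cluster at $T(z)$ has at least two particles.]
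Fix a partition of the particles with at least one nontrivial class. Write $\sigma=\sigma_{in}+\sigma_{out}$, where $\sigma_{in}$ collects the pairs within classes. Fix also a rational $t_1>0$ and $n\in\mathbb N$. Let $Z'$ be the Borel set of data such that
\begin{itemize}
\item $|z|\leq n$ and $t_1<T(z)\leq n$;
\item the clusters at $T(z)$ are the classes of the partition, and (\ref{main}) holds in each of them on $[t_1,T(z))$;
\item $\int_0^{t_1}\sigma+\int_{t_1}^{T(z)}\sigma_{out}\leq n$.
\end{itemize}
By Lemma \ref{lem1} and Proposition \ref{cone}, countably many such sets cover Case 2. We show that $|Z'|=0$.

By a forest we mean a choice of a spanning tree in each class. Let $r_e$ be the length of an edge $e$, and put
\[
\Pi(x)=\min_F\prod_{e\in F}r_e,
\]
the minimum being taken over all forests. Let $F$ be a minimizing forest, and fix an endpoint $l_e$ of each edge $e$.

For $i\neq k$ in one class, let $e$ be the first edge on the path in $F$ from $i$ to $k$. Then $r_e\leq r_{ik}$, since otherwise we could replace $e$ by $\{i,k\}$. Therefore
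\[
\psi_{ik}\leq2^\alpha\max\{r_e,r_{l_ek}\}^{-\alpha}.
\]
For fixed $k$, the map $i\mapsto e$ is a bijection onto the edges of the tree. Summing over $i$ and $k$ and using (\ref{rate}), we obtain for $z\in Z'$ and a.e. $t\in[t_1,T(z))$
\[
\sigma_{in}\leq2^\alpha\sum_{e\in F}a_{l_e}(r_e,t)\leq-\frac{2^\alpha}{1-\beta}\frac d{dt}\log\Pi\leq-\frac54\frac d{dt}\log\Pi.
\]
By (\ref{jac}) it follows that $J_t\geq c\,\Pi(x(t))^{5d/4}$, with $c$ uniform on $Z'$.

By (\ref{rate2}), for $t\in[t_1,T(z))$ the state $\mathcal S_tz$ lies in a fixed bounded set $\mathcal K$ on which $|v_{ik}|\leq2r_{ik}^{1-\alpha}$ for all pairs within classes. Changing variables for each fixed $t$, we get
\begin{equation}\label{vol}
\int_{Z'}\int_{t_1}^{T(z)}\sigma_{in}(\mathcal S_tz)\,dt\,dz\leq Cn\int_{\mathcal K}\sigma_{in}\,\Pi^{-5d/4}\,dx\,dv.
\end{equation}
Consider the part of $\mathcal K$ on which a given forest $F$ is minimizing. There $\sigma_{in}\leq C\sum_{e\in F}r_e^{-\alpha}$. As coordinates we use the position and velocity of one particle from each class, and the differences $x_e,v_e$ along the edges. Integration in $v_e$ produces the factor $Cr_e^{d(1-\alpha)}$. Each $x_e$ then appears in a power at least $-\frac d4-d\alpha-\alpha$, which is greater than $-d$. So the right-hand side of (\ref{vol}) is finite.

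On the other hand, (\ref{rate2}) gives $\sigma_{in}\geq c/(T-t)$. The inner integral on the left of (\ref{vol}) is thus infinite for every $z\in Z'$. Hence $|Z'|=0$.\qedhere
\end{description}
\end{proof}

\begin{rem}
For $d=1$ collisions occur for open sets of data. Sticking is still improbable, since it forces two of the conserved quantities (\ref{nat}) to be equal.
\end{rem}

\subsection{The backward problem}\label{sback}

In this section $\cl$ consists of all $N$ particles, so $M=1$. If they all stick together eventually, then (\ref{main}) holds for every $t\geq0$, by Lemma \ref{lem1}. We begin with uniqueness.

\begin{prop}\label{uni}
Let $\alpha$ be smaller than an absolute constant. Let $(x,v)$ and $(\tilde x,\tilde v)$ be two solutions in each of which all particles eventually stick together. If $x(0)=\tilde x(0)$, then $v_{ij}(0)=\tilde v_{ij}(0)$ for all $i,j$.
\end{prop}

\begin{proof}
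Tildes refer to the second solution, and we suppress the variable $t$. Put $\xi=x-\tilde x$, $\eta=v-\tilde v$ and
\[
D_{ij}=\max\{r_{ij},\tilde r_{ij}\},\qquad\hat a_i(\rho)=\sum_km_k\max\{\rho,D_{ik}\}^{-\alpha}.
\]
The numbers $D_{ij}$ satisfy the triangle inequality and are nonincreasing in time. For $D_{ij}>0$ let
\[
q_{ij}=D_{ij}^{-1/2}\Big(|\xi_{ij}|+\frac{|\eta_{ij}|}{\hat a_i(D_{ij})}\Big),\qquad\delta=\sup_{i,j,t}q_{ij}.
\]
By (\ref{rate2}), $\delta$ is finite, and it suffices to prove that $\delta=0$. Suppose not. The symmetry
\begin{equation}\label{scal}
x(t)\mapsto\lambda x(\lambda^{-\alpha}t)
\end{equation}
multiplies $\delta$ by $\lambda^{1/2}$, so we may assume that $\delta=1$. Below, all constants are absolute.

\begin{description}
\item[Step 1. Small distances.]
Since $|\xi_{ik}|\leq D_{ik}^{1/2}$, we have $r_{ik},\tilde r_{ik}\geq D_{ik}/2$ whenever $D_{ik}\geq4$. Hence
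\begin{equation}\label{comp}
\hat a_i(\rho)\leq a_i(\rho)\leq\max\{2,4/\rho\}^\alpha\,\hat a_i(\rho),
\end{equation}
and the same holds for $\tilde a_i$. As $\rho a_i(\rho)$ is nondecreasing, (\ref{rate}) gives
\[
|v_{ij}|,\,|\tilde v_{ij}|\leq(1+\beta)\max\{2,4/D_{ij}\}^\alpha\,\hat a_i(D_{ij})D_{ij}.
\]
Also $|\xi_{ij}|\leq2D_{ij}$. So there is an absolute constant $D_0\in(0,1)$ such that, for small $\alpha$,
\begin{align}
q_{ij}&\leq\tfrac1{20}&&\text{if }D_{ij}\leq D_0,\label{small}\\
|v_{ij}|,\,|\tilde v_{ij}|&\leq\tfrac65\,\hat a_i(D_{ij})D_{ij}&&\text{if }D_{ij}\geq D_0.\label{large}
\end{align}

\item[Step 2. The equation for the difference.]
Fix $i,j$ and write $\rho=D_{ij}$, $b=\hat a_i(\rho)$. We claim that, while $\rho\geq D_0$,
\begin{equation}\label{diff}
|\dot\eta_{ij}+b\,\eta_{ij}|\leq C\alpha b^2\rho^{1/2}.
\end{equation}
Let $I_k$ denote the expression (\ref{id}), so that $\dot v_{ij}=\sum_km_kI_k$. Let $\mu=\max\{\rho,D_{ik}\}$. It is enough to show, for each $k$, that
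\begin{equation}\label{diffk}
|I_k-\tilde I_k+\mu^{-\alpha}\eta_{ij}|\leq C\alpha\mu^{-\alpha}b\rho^{1/2}.
\end{equation}
We will use the bound
\begin{equation}\label{hat}
\hat a_l(r)\leq2b\max\{1,\rho/r\}^\alpha\qquad\text{for }l\in\{i,j\},\ r>0.
\end{equation}

{\it Case 1: $D_{ik}\geq\max\{4\rho,16\}$.} Now $\mu=D_{ik}$. The vectors $x_{ik},x_{jk},\tilde x_{ik},\tilde x_{jk}$ lie in a ball of radius $\mu/2$ whose center has length $\mu$. In this ball the function $|\cdot|^{-\alpha}$ differs from $\mu^{-\alpha}$ by at most $C\alpha\mu^{-\alpha}$. Its first and second derivatives are bounded there by $C\alpha\mu^{-1-\alpha}$ and $C\alpha\mu^{-2-\alpha}$. By (\ref{id}),
\begin{align*}
I_k-\tilde I_k+\mu^{-\alpha}\eta_{ij}={}&(\mu^{-\alpha}-\psi_{ik})\eta_{ij}-(\psi_{ik}-\tilde\psi_{ik})\tilde v_{ij}+(\psi_{ik}-\psi_{jk})\eta_{kj}\\
&+\big[(\psi_{ik}-\psi_{jk})-(\tilde\psi_{ik}-\tilde\psi_{jk})\big]\tilde v_{kj}.
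\end{align*}
Using $\delta=1$, (\ref{large}) and (\ref{hat}), we bound the four terms by $C\alpha\mu^{-\alpha}b$ times, respectively,
\[
\rho^{1/2},\qquad\rho\mu^{-1/2},\qquad\rho\mu^{-1/2},\qquad\rho^{1/2}+\rho\mu^{-1/2}.
\]
As $\rho\leq\mu$, this proves (\ref{diffk}).

{\it Case 2: $D_{ik}<\max\{4\rho,16\}$.} Now $\rho\leq\mu\leq C\rho$. We write
\[
I_k=-\mu^{-\alpha}v_{ij}+B_i-B_j,\qquad B_l=(\psi_{lk}-\mu^{-\alpha})v_{kl}.
\]
Let $l\in\{i,j\}$ and $D=D_{lk}$, so that $D\leq C\rho$. If $D\geq16$, then $r_{lk},\tilde r_{lk}\geq D/2$. By (\ref{elem}), (\ref{large}) and (\ref{hat}),
\begin{align*}
|B_l-\tilde B_l|&\leq|\psi_{lk}-\mu^{-\alpha}|\,|\eta_{kl}|+|\psi_{lk}-\tilde\psi_{lk}|\,|\tilde v_{kl}|\\
&\leq C\alpha\mu^{-\alpha}b\,(\rho/D)^{\frac14+\alpha}D^{1/2}\leq C\alpha\mu^{-\alpha}b\rho^{1/2}.
\end{align*}
If $D<16$, we estimate $B_l$ and $\tilde B_l$ separately. With $r=r_{lk}$, the bounds (\ref{rate}), (\ref{comp}) and (\ref{hat}) give $|v_{kl}|\leq Cb\rho^\alpha r^{1-2\alpha}$. So, by (\ref{elem}),
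\[
|B_l|\leq C\alpha\mu^{-\alpha}b\,\rho^{\frac14+\alpha}r^{\frac34-2\alpha}\leq C\alpha\mu^{-\alpha}b\rho^{1/2},
\]
because $r<16$ and $\rho\geq D_0$. The same holds for $\tilde B_l$. This proves (\ref{diffk}), and hence (\ref{diff}).

\item[Step 3. Conclusion.]
Suppose that $D_{ij}(0)>D_0$, and let $t_1$ be the time at which $\rho=D_0$. By (\ref{rate}), (\ref{comp}) and (\ref{large}), a.e. on $[0,t_1]$ we have
\[
\tfrac9{10}b\rho\leq-\dot\rho\leq\tfrac65b\rho,\qquad0\leq\dot b\leq2\alpha b^2.
\]
Let $z=\xi_{ij}+\eta_{ij}/b$. By (\ref{diff}),
\[
|\dot z|\leq C\alpha b\rho^{1/2}\leq-C\alpha\frac d{dt}\rho^{1/2}.
\]
By (\ref{small}), $|z(t_1)|\leq D_0^{1/2}/20$. Integrating backward from $t_1$, we obtain $|z|\leq\rho^{1/2}/10$ on $[0,t_1]$ for small $\alpha$.

Since $\dot\xi_{ij}=b(z-\xi_{ij})$, the function $\chi=\rho^{-1/2}|\xi_{ij}|$ satisfies
\[
\dot\chi\leq b\big(\tfrac1{10}-\tfrac25\chi\big),\qquad\chi(0)=0.
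\]
Thus $\chi\leq\frac14$, and $q_{ij}\leq2\chi+\frac1{10}\leq\frac35$ on $[0,t_1]$. Together with (\ref{small}) this gives $\delta\leq\frac35$, a contradiction.\qedhere
\end{description}
\end{proof}

\begin{proof}[Proof of Theorem \ref{t4}]
Uniqueness of $v_0$ is Proposition \ref{uni}. For existence, fix $x_0\in X$. For $\lambda\in[0,1]$ and $v_0\in X$, let $F_\lambda(v_0)\in X$ be the limit as $t\to\infty$ of the solution $x(t)$ with the data $(\lambda x_0,v_0)$. By Proposition \ref{sum}.4 it is continuous in $(\lambda,v_0)$. By Theorem \ref{t1}, $F_\lambda(v_0)=0$ if and only if all particles eventually stick together. In that case (\ref{rate2}) gives
\begin{equation}\label{apr}
|v_{0,i}-v_{0,j}|\leq2|x_{0,i}-x_{0,j}|^{1-\alpha}.
\end{equation}
Hence no $F_\lambda$ vanishes on the boundary of a large ball in $X$ centered at the origin. The map $F_0$ is odd, by uniqueness of solutions. Borsuk's theorem \cite{deim} states that a continuous odd map without zeros on the boundary of such a ball has odd degree. By homotopy invariance $F_1$ has odd degree too, so it has a zero.

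The graph of $\mathcal V$ is closed by Proposition \ref{sum}.4, and $\mathcal V$ is locally bounded by (\ref{apr}). So $\mathcal V$ is continuous. Its homogeneity follows from (\ref{scal}). Finally, if the pair $(i,j)$ realizes the diameter $R(t)>0$ of the flock, then $a_i(r_{ij},t)=R(t)^{-\alpha}$. By (\ref{rate}),
\[
(1-\beta)\alpha\leq-\frac d{dt}R(t)^\alpha\leq(1+\beta)\alpha\qquad\text{a.e. on }[0,\mathcal T(x_0)],
\]
which gives the bounds on $\mathcal T$.
\end{proof}

\section{Appendix}

The following inequality is a variant of the one from \cite{kp}, which was brought to the Cucker-Smale model in \cite{p2}. We include its short proof, since we need it with an absolute constant and without assumptions on the zeros of the function.

\begin{lem}\label{kp}
Let $I$ be a compact interval, $\varphi\in W^{2,1}(I;\R^d)$ and $0<\theta<1$. Then
\[
\int_{\{\varphi\neq0\}}|\dot\varphi|^2|\varphi|^{-\theta}dt\leq\frac{\|\varphi\|_\infty^{1-\theta}}{1-\theta}\Big(\int_I|\ddot\varphi|\,dt+2\|\dot\varphi\|_\infty\Big).
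\]
\end{lem}

\begin{proof}
For $\kappa>0$ let $\varphi_\kappa=(|\varphi|^2+\kappa)^{1/2}$. Then a.e.
\begin{align*}
\frac d{dt}\big(\varphi_\kappa^{-\theta}\,\varphi\cdot\dot\varphi\big)&=\varphi_\kappa^{-\theta}|\dot\varphi|^2-\theta\varphi_\kappa^{-\theta-2}(\varphi\cdot\dot\varphi)^2+\varphi_\kappa^{-\theta}\,\varphi\cdot\ddot\varphi\\
&\geq(1-\theta)\varphi_\kappa^{-\theta}|\dot\varphi|^2-|\varphi|^{1-\theta}|\ddot\varphi|.
\end{align*}
We integrate over $I$ and bound each boundary term by $\|\varphi\|_\infty^{1-\theta}\|\dot\varphi\|_\infty$. The claim follows by monotone convergence as $\kappa\to0$.
\end{proof}

\end{document}
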